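\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The number of terms in a matrix identity]{Cancellation of Words and the\\ Number of Terms in a Matrix Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial identity of the $n\times n$ matrices is known to have exponentially many terms, whereas the classical identities have factorially many. We determine the order of growth when at most one variable has unrestricted degree. An identity that is linear in all but one of its variables has at least $(n+1)!$ terms, and this is attained for every $n$. In characteristic zero, the least number of terms in a multilinear identity is $(2n)!$ up to a factor exponential in $n$. Up to such factors, both results persist if ``linear'' is replaced by ``of bounded degree''.
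\end{abstract}

\maketitle

\section{Introduction}

The polynomial identities of matrices arise in ring theory, in invariant theory, and in the theory of algebraic computation. When generic matrices are substituted into a word, each entry becomes a sum over paths, and an identity is a combination of words in which all of these paths cancel. One would like to know how large a polynomial must be before this can happen. If size is measured by degree, the answer is given by the theorem of Amitsur and Levitzki \cite{AL}: for $n\times n$ matrices the least degree is $2n$. Much less is known if one counts the terms.

The latter problem was brought to the fore by identity testing. Bogdanov and Wee \cite{BW} tested a non-commutative polynomial by evaluating it on random matrices whose size is proportional to its degree. Arvind, Mukhopadhyay, and Raja \cite{AMR} (see also \cite{AJMR}) then showed that for a polynomial with $t$ terms, matrices of size $\log_2t+1$ suffice regardless of the degree. They isolated one term by repeatedly halving the set of words, and their argument shows that an identity of the $n\times n$ matrices over an infinite field has at least $2^n$ terms. To our knowledge no better bound has appeared, even for multilinear identities. On the other hand, the identity of algebraicity has $(n+1)!$ terms and the standard identity has $(2n)!$ terms. The matrices used in \cite{AMR} are triangular and so cannot narrow this gap, since the triangular matrices satisfy $[x_1,y_1]\cdots[x_n,y_n]=0$, which has just $2^n$ terms.

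Our first result is that the identity of algebraicity has the fewest terms among all identities that are linear in every variable but one, whatever their degree and number of variables (Corollary \ref{exact}). This is a case of Theorem \ref{onefree}, which gives the bound
\[
\prod_{j=2}^{n+1}\max\{2,\lceil j/r\rceil\}
\]
when every variable but one has degree at most $r$. The proof, in \S\S3--4, arranges the words in a tree. We show that branches cannot cancel against one another unless there are many of them.

In \S\S5--6 we prove that if \emph{every} variable has bounded degree and the characteristic is zero, then $(2n)!/C^n$ terms are required (Theorem \ref{nofree}). Here the tree is a tree of cosets in a symmetric group, and its branching is controlled by the growth of a Young diagram. Thus for fixed $r$ the least number of terms is $n^{(2+o(1))n}$ if no variable is unrestricted, and $n^{(1+o(1))n}$ if one is.

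In \S7 we deduce the optimal sizes of test matrices for these two classes of polynomials. We do not settle the remaining case of two unrestricted variables, which is equivalent to the problem with no restrictions at all. An example shows that the exact bound $(n+1)!$ fails there.

The background on identities is collected in \S2, and that on the symmetric group at the beginning of \S5. Nothing from representation theory is used before \S5.

\section{Words and matrix identities}

Throughout, $K$ is an infinite field and $K\langle X\rangle$ is the free algebra on an infinite set $X$ of variables. The \emph{terms} of a polynomial $f=\sum c_ww$ are the words $w$ with $c_w\neq0$, and we write $|f|$ for their number. We let $\mathcal I_n$ be the set of polynomials that vanish under every substitution $A=(A_y)_{y\in X}$ of matrices in $M_n(K)$, with the convention that $\mathcal I_0=K\langle X\rangle$. An \emph{identity} of $M_n(K)$ will mean a non-zero element of $\mathcal I_n$.

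A polynomial is \emph{multihomogeneous} if each variable $y$ occurs the same number of times $d_y$ in all of its terms. Since $K$ is infinite, the multihomogeneous components of an element of $\mathcal I_n$ again lie in $\mathcal I_n$. We say that $f$ is \emph{$r$-bounded} if no variable occurs more than $r$ times in any term, and that it is \emph{$r$-bounded off $x$} if this holds for the variables other than $x$.

The two classical examples (see \cite{F}) are the \emph{standard identity} and the \emph{identity of algebraicity},
\begin{align}
s_{2n}&=\sum_{\sigma}\sgn(\sigma)\,y_{\sigma(1)}y_{\sigma(2)}\cdots y_{\sigma(2n)},\label{standard}\\
a_n&=\sum_{\sigma}\sgn(\sigma)\,x^{\sigma(0)}y_1x^{\sigma(1)}y_2\cdots y_nx^{\sigma(n)},\label{algebraic}
\end{align}
where $\sigma$ runs over the permutations of $\{1,\ldots,2n\}$ and of $\{0,\ldots,n\}$, respectively. The first lies in $\mathcal I_n$ by \cite{AL}. The second lies in $\mathcal I_n$ because it is an alternating function of $1,x,\ldots,x^n$, and these are linearly dependent in $M_n(K)$. We note that $s_{2n}$ is $1$-bounded and that $a_n$ is $1$-bounded off $x$.

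A variable of low degree need only be tested on matrices of low rank.

\begin{lemma}\label{lowrank}
Let $f$ be multihomogeneous with degrees $d_y$, and let $x$ be a variable. Suppose that $f(A)=0$ for all substitutions in $M_n(K)$ such that $A_y$ has rank at most $d_y$ for each $y\neq x$. Then $f\in\mathcal I_n$.
\end{lemma}

\begin{proof}
An entry of $f(A)$ is a commutative polynomial in the entries of the $A_y$. A monomial $\mu$ occurring in it involves at most $d_y$ entries of $A_y$. For each $y\neq x$ let us set the other entries of $A_y$ equal to zero. This does not change the coefficient of $\mu$, and $A_y$ now has rank at most $d_y$. The resulting polynomial vanishes identically, and thus the coefficient of $\mu$ is zero.
\end{proof}

We will also need to bound the number of variables in a polynomial with few terms.

\begin{lemma}\label{fewvariables}
Let $f\neq0$ be multihomogeneous, and let $P$ be a finite set of variables such that $f|_{y=1}=0$ for each $y\in P$. Then $|f|\geq2^{|P|/2}$.
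\end{lemma}

\begin{proof}
We use induction on $|P|$, the case $P=\emptyset$ being trivial. If $y\in P$, there are distinct terms $w,w'$ of $f$ that become equal when $y$ is deleted. At the first position where they differ, one of them has $y$ and the other has a variable $z\neq y$. Hence they remain distinct when all the variables other than $y$ and $z$ are deleted.

Let us group the terms of $f$ according to the word in $y$ and $z$ that is left by the latter deletion. There are at least two groups. If $u\in P\setminus\{y,z\}$, terms from different groups cannot cancel when we set $u=1$, and so each group vanishes separately. By induction each group has at least $2^{(|P|-2)/2}$ terms.
\end{proof}

\section{Prefix trees and their branches}

Let us fix a variable $x$. A \emph{block} is a word $x^ey$, where $e\geq0$ and $y$ is a variable other than $x$. Every word is uniquely a product of blocks followed by a power of $x$. Reading the terms of a polynomial from left to right, one block at a time, we obtain a rooted tree. The edges at the root correspond to the decomposition
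\begin{equation}\label{branches}
f=p(x)+\sum_{(e,y)\in E}x^ey\,f_{e,y},\qquad f_{e,y}\neq0.
\end{equation}
We call the polynomials $f_{e,y}$ the \emph{branches} of $f$. If $f$ is a multihomogeneous identity of $M_n(K)$ with $n\geq1$, then it is not a multiple of a power of $x$. It follows that $p=0$ and that
\begin{equation}\label{count}
|f|=\sum_{(e,y)\in E}|f_{e,y}|.
\end{equation}

Passing to a branch costs at most one dimension. This is the usual triangular substitution, of the kind used in \cite{AMR}.

\begin{lemma}\label{descent}
If $f\in\mathcal I_n$ and $n\geq1$, then every branch of $f$ lies in $\mathcal I_{n-1}$.
\end{lemma}

\begin{proof}
We may assume that $n\geq2$. Let us fix $y\neq x$. Given a substitution $A$ in $M_{n-1}(K)$, a row vector $\eta\in K^{n-1}$, and a scalar $\alpha$, we substitute
\[
x\mapsto\begin{pmatrix}\alpha&0\\0&A_x\end{pmatrix},\qquad
y\mapsto\begin{pmatrix}0&\eta\\0&A_y\end{pmatrix},\qquad
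z\mapsto\begin{pmatrix}0&0\\0&A_z\end{pmatrix}\quad(z\neq x,y).
\]
From (\ref{branches}), the upper right block of the value of $f$ is $\sum_e\alpha^e\,\eta f_{e,y}(A)$. This is zero for all $\alpha$ and $\eta$, and thus $f_{e,y}(A)=0$ for each $e$.
\end{proof}

The essential point is that nothing at all is lost when there are few branches. The proof selects a branch by means of a dual vector, as in the classical density arguments of the theory of identities.

\begin{lemma}\label{separation}
Let $f$ be a multihomogeneous identity of $M_n(K)$, $n\geq1$, with degrees $d_y$. If
\begin{equation}\label{narrow}
\sum_{(e,y)\in E}d_y\leq n,
\end{equation}
then every branch of $f$ lies in $\mathcal I_n$.
\end{lemma}

\begin{proof}
For each $y\neq x$ we take
\[
A_y=\sum_{i=1}^{d_y}v_{y,i}\,\eta_{y,i},
\]
where the $v_{y,i}$ are column vectors and the $\eta_{y,i}$ are row vectors in $K^n$. We claim that the vectors
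\begin{equation}\label{vectors}
A_x^e\,v_{y,i},\qquad(e,y)\in E,\quad1\leq i\leq d_y,
\end{equation}
are linearly independent for all $(A_x,v)$ in a non-empty Zariski open set $U$. The condition is open, so it suffices to give one example.

Let $E_y=\{e:(e,y)\in E\}$. By (\ref{narrow}) there are disjoint sets $J_{y,i}\subseteq\{1,\ldots,n\}$ with $|J_{y,i}|=|E_y|$. We let $v_{y,i}$ be the indicator vector of $J_{y,i}$, and we let $A_x$ be diagonal with entries $\alpha_1,\ldots,\alpha_n$. The vectors (\ref{vectors}) are then independent provided that each of the determinants
\[
\det(\alpha_j^e)_{j\in J_{y,i},\,e\in E_y}
\]
is non-zero. These are non-zero polynomials in the $\alpha_j$, and the claim follows.

Now let us fix $(e_0,y_0)\in E$. Given $(A_x,v)\in U$, there is a row vector $\zeta$ that takes the value $1$ on $A_x^{e_0}v_{y_0,1}$ and annihilates the other vectors (\ref{vectors}). For every choice of the $\eta_{y,i}$ we have
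\[
0=\zeta f(A)=\sum_{(e,y)\in E}\ \sum_{i=1}^{d_y}(\zeta A_x^ev_{y,i})\,\eta_{y,i}\,f_{e,y}(A)
=\eta_{y_0,1}\,f_{e_0,y_0}(A).
\]
The last expression is a polynomial in $A_x$, $v$, and $\eta$ that does not involve $\zeta$. Since $U$ is dense, it vanishes identically.

We put $\eta_{y_0,1}=\beta\xi$, where $\beta$ is a scalar and $\xi$ is an arbitrary row vector, and we take the coefficient of $\beta$. This gives $\xi f_{e_0,y_0}(A')=0$, where $A'$ is obtained from $A$ by omitting the first summand of $A_{y_0}$. Here $A'_x$ is arbitrary, $A'_{y_0}$ is an arbitrary matrix of rank at most $d_{y_0}-1$, and each remaining $A'_y$ is an arbitrary matrix of rank at most $d_y$. These bounds are the degrees of $f_{e_0,y_0}$, and we conclude from Lemma \ref{lowrank} that $f_{e_0,y_0}\in\mathcal I_n$.
\end{proof}

\section{Identities with one unrestricted variable}

\begin{theorem}\label{onefree}
Let $r\geq1$, and let $f$ be an identity of $M_n(K)$ that is $r$-bounded off $x$. Then
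\begin{equation}\label{firstbound}
|f|\ \geq\ \prod_{j=2}^{n+1}\max\{2,\lceil j/r\rceil\}\ \geq\ \frac{(n+1)!}{r^n}.
\end{equation}
\end{theorem}

\begin{proof}
The second inequality is clear. We prove the first by induction on $n$. For $n=0$ it says that $|f|\geq1$.

Let us suppose that $n\geq1$. Among the multihomogeneous identities of $M_n(K)$ that are $r$-bounded off $x$ and have at most $|f|$ terms, we choose one of least degree, and we again call it $f$. Let $k=|E|$ be the number of its branches. Each branch is multihomogeneous and $r$-bounded off $x$, it has at most $|f|$ terms, and it has lower degree than $f$. Thus no branch lies in $\mathcal I_n$.

If $k=1$, then $f=x^eyf_{e,y}$. The branch vanishes whenever $A_x$ and $A_y$ are invertible, and hence it lies in $\mathcal I_n$. If $kr\leq n$, then (\ref{narrow}) holds, and Lemma \ref{separation} shows that the branches lie in $\mathcal I_n$. Both cases are excluded, so that
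\[
k\geq\max\{2,\lceil(n+1)/r\rceil\}.
\]
By Lemma \ref{descent}, the inductive hypothesis applies to each of the $k$ branches. The result follows from (\ref{count}).
\end{proof}

For large $r$ we recover the bound $2^n$. For $r=1$, the example (\ref{algebraic}) shows that (\ref{firstbound}) is exact.

\begin{corollary}\label{exact}
The least number of terms in an identity of $M_n(K)$ that is linear in all of its variables but one is $(n+1)!$.
\end{corollary}

\section{Young diagrams and transition probabilities}

We begin with some standard facts about the symmetric group $S_m$, for which we refer to \cite{S} and \cite{OV}.

A Young diagram $\lambda$ has rows $\lambda_1\geq\lambda_2\geq\cdots$ and columns $\lambda'_1\geq\lambda'_2\geq\cdots$. The \emph{content} of the box $b$ in row $i$ and column $j$ is $c(b)=j-i$. The diagrams with $m$ boxes index the irreducible complex representations $V_\lambda$ of $S_m$. We write $\dim\lambda$, $\chi_\lambda$, and $e_\lambda$ for the corresponding dimension, character, and minimal central idempotent of $\mathbb CS_m$. Transposing $\lambda$ amounts to tensoring $V_\lambda$ with the sign representation. The \emph{spectrum} of $g\in\mathbb CS_m$ is the set
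\[
\Sp(g)=\{\lambda:ge_\lambda\neq0\}.
\]

We identify $S_{m-1}$ with the stabilizer of $m$. The restriction of $V_\lambda$ to $S_{m-1}$ is the direct sum of the $V_\nu$ for which $\lambda=\nu+b$ is obtained by adding one box $b$ to $\nu$. The \emph{transition probability} of such a box is
\[
p_\nu(b)=\frac{\dim(\nu+b)}{m\dim\nu}.
\]

We give $\mathbb CS_m$ the inner product for which the permutations are orthonormal. The Plancherel formula states that $m!\,\|g\|^2=\sum_\lambda\dim\lambda\cdot\chi_\lambda(g^*g)$. If $h\in\mathbb CS_{m-1}e_\nu$, then $\chi_\lambda(h^*h)$ is equal to $\chi_\nu(h^*h)$ when $\lambda$ contains $\nu$, and to zero otherwise. Comparing the Plancherel formulae for $S_m$ and $S_{m-1}$, we find that $h=\sum_bhe_{\nu+b}$ is an orthogonal decomposition in which
\begin{equation}\label{norms}
\|he_{\nu+b}\|^2=p_\nu(b)\,\|h\|^2.
\end{equation}

The next lemma is well known (see \cite{K}). We include the short proof.

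\begin{lemma}\label{transition}
Let $\nu$ be a diagram with $m-1\geq1$ boxes.
\begin{itemize}
\item[(a)] We have $\sum_bp_\nu(b)\,c(b)^2=m-1$.
\item[(b)] If $b$ is added to the first row, then $p_\nu(b)\leq(\nu_1-\nu_2+1)^{-1}$. If $b$ is added to the first column, then $p_\nu(b)\leq(\nu'_1-\nu'_2+1)^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The Jucys--Murphy element $J=\sum_{i<m}(i\ m)$ acts on the copy of $V_\nu$ in $V_{\nu+b}$ as the scalar $c(b)$. Thus $e_\nu J=\sum_bc(b)\,e_\nu e_{\nu+b}$, and from (\ref{norms}),
\[
\|e_\nu J\|^2=\|e_\nu\|^2\sum_bp_\nu(b)\,c(b)^2.
\]
The elements $e_\nu\,(i\ m)$ are supported on distinct cosets of $S_{m-1}$, so the left side is $(m-1)\|e_\nu\|^2$.

(b) If $b$ is added to the first row, the hook length formula gives $p_\nu(b)=\prod\ell/(\ell+1)$, where $\ell$ runs over the hook lengths in the first row of $\nu$. These include $1,2,\ldots,\nu_1-\nu_2$, and the first assertion follows. The second is obtained by transposition.
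\end{proof}

Let us choose permutations $\tau_j$ with $\tau_j(m)=j$. Each $g\in\mathbb CS_m$ has a unique expression
\[
g=\sum_{j=1}^m\tau_jg_j,\qquad g_j\in\mathbb CS_{m-1}.
\]
By analogy with (\ref{branches}), we call the non-zero $g_j$ the \emph{branches} of $g$. The following may be regarded as a version, relative to the subgroup $S_{m-1}$, of the uncertainty principle for finite groups (see \cite{DS}, \cite{M}).

\begin{lemma}\label{uncertainty}
Suppose that $g$ has $k$ branches, and that $\nu$ lies in the spectrum of one of them. Let $B$ be the set of boxes $b$ with $\nu+b\in\Sp(g)$. Then
\[
\sum_{b\in B}p_\nu(b)\geq\frac1k.
\]
\end{lemma}

\begin{proof}
Let $p$ denote the sum, let $Q=\sum_{b\in B}e_{\nu+b}$, and let $h_j=g_je_\nu$. The element $v=ge_\nu=\sum\tau_jh_j$ is non-zero, and $\|v\|^2=\sum\|h_j\|^2$. We have $ve_\lambda=0$ unless $\lambda$ both contains $\nu$ and lies in $\Sp(g)$, and thus $v=vQ$. At most $k$ of the $h_j$ are non-zero. From the Cauchy--Schwarz inequality and (\ref{norms}),
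\[
\|v\|^2=\Big\|\sum_j\tau_jh_jQ\Big\|^2\leq k\sum_j\|h_jQ\|^2=kp\,\|v\|^2.\qedhere
\]
\end{proof}

\section{Identities of bounded degree in each variable}

In this section $K$ has characteristic zero. Membership in $\mathcal I_n$ is a system of linear conditions on the coefficients of a polynomial, and this system is defined over $\mathbb Q$. In counting terms we may therefore assume that the coefficients are rational.

Let $f=\sum c_ww$ be a multihomogeneous identity of $M_n(K)$ of degree $N$, and let $m=N+1$. We partition $\{1,\ldots,N\}$ into sets $I_y$ with $|I_y|=d_y$. A \emph{labelling} of a term $w=w(1)\cdots w(N)$ is an arrangement $i_1,\ldots,i_N$ of $1,\ldots,N$ with $i_j\in I_{w(j)}$ for each $j$. We then say that the $m$-cycle $(m\ i_1\ \cdots\ i_N)$ \emph{belongs} to $w$. A cycle belongs to at most one term. Following the correspondence of Razmyslov \cite{R} and Procesi \cite{P} between identities and the group algebra, we define
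\[
g=\sum_wc_w\sum_{\sigma\text{ belongs to }w}\sigma\ \in\ \mathbb CS_m.
\]

\begin{lemma}\label{twoarms}
If $\lambda\in\Sp(g)$, then $\lambda_1>n$ and $\lambda'_1>n$.
\end{lemma}

\begin{proof}
We let $S_m$ act on $(\mathbb C^n)^{\otimes m}$ by permuting the factors. For $\sigma=(m\ i_1\ \cdots\ i_N)$ one has
\[
\Tr\big(\sigma^{-1}\circ(A_1\otimes\cdots\otimes A_m)\big)=\Tr(A_mA_{i_1}\cdots A_{i_N}),
\]
as may be checked on matrices of rank one. The sum of $c_wA_{i_1}\cdots A_{i_N}$ over all terms and labellings is a value of the complete linearization of $f$, and thus it is zero. It follows that $g^*$, and hence $g$, acts as zero on $(\mathbb C^n)^{\otimes m}$. By Schur--Weyl duality this space contains every $V_\lambda$ with at most $n$ rows. We conclude that $\lambda'_1>n$ for each $\lambda\in\Sp(g)$.

All $m$-cycles have the same sign. Hence $g$ annihilates $V_\lambda$ if and only if it annihilates $V_\lambda\otimes\sgn$, and $\Sp(g)$ is closed under transposition.
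\end{proof}

We next descend the tree of cosets along its lightest branches. On returning to the root we build a diagram, one box for each level.

\begin{lemma}\label{weights}
Suppose that $f$ is $r$-bounded. There are a diagram $\lambda\in\Sp(g)$ and numbers $\kappa(b)\geq1$, indexed by the boxes of $\lambda$, with the following properties.
\begin{itemize}
\item[(a)] $|f|\geq\prod_b\kappa(b)$.
\item[(b)] $\kappa(b)\geq c(b)^2/(r^2m)$ for every box $b$.
\item[(c)] If $s=\max\{\lambda_2,\lambda'_2\}$ and $|c(b)|\geq s$, then $\kappa(b)\geq(|c(b)|-s+1)/(2r^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
We define non-empty sets $G_m\supseteq\cdots\supseteq G_1$ of permutations, beginning with the support $G_m$ of $g$. Given $G_i$, let $t_i$ be the number of terms of $f$ to which some element of $G_i$ belongs, and let $k_i$ be the number of values taken by $\sigma(i)$ for $\sigma\in G_i$.

Among the cycles belonging to a given term, $\sigma(i)$ takes at most $r^2$ values. Indeed the label $i$ can occupy at most $r$ positions, and the next position can carry at most $r$ labels. Hence one of the $k_i$ values arises from at most $r^2t_i/k_i$ of the $t_i$ terms. For $i\geq2$ we let $G_{i-1}$ consist of the elements of $G_i$ with that value. Letting $\kappa_i=\max\{1,k_i/r^2\}$, we have $t_i\geq\kappa_it_{i-1}$, and thus
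\[
|f|=t_m\geq\kappa_2\cdots\kappa_m.
\]

The elements of $G_i$ agree on $i+1,\ldots,m$, so they lie in a coset $\rho_iS_i$. Let $g^{(i)}\in\mathbb CS_i$ be the part of $g$ supported on $G_i$, multiplied on the left by $\rho_i^{-1}$. Taking $\rho_m=1$ and choosing the remaining representatives successively, we may assume that $g^{(i-1)}$ is one of the $k_i$ branches of $g^{(i)}$.

We now construct diagrams $\nu^{(i)}\in\Sp(g^{(i)})$. The first consists of a single box, to which we give the weight $1$. Given $\nu=\nu^{(i-1)}$, let $B$ be the set of boxes $a$ with $\nu+a\in\Sp(g^{(i)})$. From Lemma \ref{uncertainty},
\begin{equation}\label{mass}
\sum_{a\in B}p_\nu(a)\geq\frac1{k_i}.
\end{equation}
We choose $b\in B$ with $|c(b)|$ \emph{as small as possible}, and we let $\nu^{(i)}=\nu+b$ and $\kappa(b)=\kappa_i$. The final diagram $\lambda=\nu^{(m)}$ lies in $\Sp(g)$ and satisfies (a).

Every $a\in B$ has $|c(a)|\geq|c(b)|$. Thus (\ref{mass}) and Lemma \ref{transition}(a) give $c(b)^2/k_i\leq m$, which proves (b).

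Finally let us suppose that $|c(b)|\geq s$. A box added to $\nu$ outside the first row has content at most $\nu_2-1<s$, and one added outside the first column has content at least $1-\nu'_2>-s$. It follows that the only possible elements of $B$ are the boxes at the ends of the first row and the first column, whose contents are $\nu_1$ and $-\nu'_1$. If the former lies in $B$, then $\nu_1\geq|c(b)|$, and by Lemma \ref{transition}(b) its transition probability is at most $(|c(b)|-s+1)^{-1}$. The same applies to the latter. From (\ref{mass}) we obtain $k_i\geq(|c(b)|-s+1)/2$, and this proves (c).
\end{proof}

\begin{theorem}\label{nofree}
Let $K$ have characteristic zero, and let $r\geq1$ be fixed. If $n$ is sufficiently large, the least number $t$ of terms in an $r$-bounded identity of $M_n(K)$ satisfies
\[
\frac{(2n)!}{(16r^4)^n}\;n^{-2n^{9/10}}\ \leq\ t\ \leq\ (2n)!.
\]
In particular, a multilinear identity has at least $(2n)!/(16+o(1))^n$ terms.
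\end{theorem}

\begin{proof}
The upper bound is given by (\ref{standard}). For the lower bound we choose a multihomogeneous $r$-bounded identity $f$ with rational coefficients and $t$ terms, involving as few variables as possible. Setting any of these variables equal to $1$ must then give zero. By Lemma \ref{fewvariables} there are at most $2\log_2t$ of them, and thus
\begin{equation}\label{degree}
m\leq2r\log_2(2n)!+1=O(n\log n).
\end{equation}

Let $\lambda$, $\kappa$, and $s$ be as in Lemma \ref{weights}. From Lemma \ref{twoarms}, the first row of $\lambda$ contains boxes with contents $1,\ldots,n$, and the first column contains boxes with contents $-1,\ldots,-n$. In particular $s\geq1$. If $s\leq n$, then by Lemma \ref{weights}(c) those of these boxes with $|c(b)|\geq s$ contribute to $\prod\kappa(b)$ a factor of at least
\begin{equation}\label{arms}
\prod_{j=s}^n\left(\frac{j-s+1}{2r^2}\right)^2\ \geq\ \frac{(n!)^2}{(4r^4)^n}\;n^{-2s}.
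\end{equation}
Since $(2n)!\leq4^n(n!)^2$, this proves the theorem when $s\leq n^{9/10}$.

If $s>n^{9/10}$, the factor $n^{-2s}$ is offset by other boxes. Let $q=\min\{s,n\}$. Each of $1,\ldots,q-2$ is the absolute value of the content of at least three boxes: one in the first row, one in the first column, and one in the longer of the second row and the second column. By Lemma \ref{weights}(b) these boxes contribute at least
\begin{equation}\label{core}
\prod_{j=1}^{q-2}\left(\frac{j^2}{r^2m}\right)^3\ \geq\ \left(\frac{(q-2)^2}{\mathrm e^2r^2m}\right)^{3(q-2)}\ \geq\ n^{\frac94(q-2)}\ \geq\ n^{2q}
\end{equation}
for large $n$, where we have used (\ref{degree}) and $q\geq n^{9/10}$. If $s>n$, this already gives $t\geq n^{2n}\geq(n!)^2$. If $s\leq n$, then $q=s$, and the boxes used in (\ref{arms}) and (\ref{core}) are distinct. Multiplying, we obtain $t\geq(n!)^2/(4r^4)^n$. In both cases the result follows.
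\end{proof}

\section{Test matrices and central polynomials}

For fixed $r$, the logarithms of the lower bounds in Theorems \ref{onefree} and \ref{nofree} are asymptotic to $n\log n$ and $2n\log n$. The same is true of $\log|a_n|$ and $\log|s_{2n}|$. Inverting these relations, we obtain the following improvement of the matrix size $\log_2t+1$ in \cite{AMR}.

\begin{corollary}
Let $r$ be fixed, and let $f$ be a non-zero polynomial with at most $t$ terms, of any degree and in any number of variables.
\begin{itemize}
\item[(a)] If $f$ is $r$-bounded off one variable, then it takes a non-zero value on matrices of size $(1+o(1))\log t/\log\log t$.
\item[(b)] If $f$ is $r$-bounded and $K$ has characteristic zero, then it takes a non-zero value on matrices of size $(\frac12+o(1))\log t/\log\log t$.
\end{itemize}
The constants $1$ and $\frac12$ cannot be decreased.
\end{corollary}

If $f$ is a non-constant polynomial whose values on $M_n(K)$ are scalar, and $z$ is a new variable, then $fz-zf$ is an identity with at most $2|f|$ terms. Thus our lower bounds, divided by two, apply to central polynomials.

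\begin{corollary}
A non-constant central polynomial for $M_n(K)$ that is linear in all of its variables but one has at least $(n+1)!/2$ terms. In characteristic zero, a multilinear central polynomial has at least $(2n)!/(16+o(1))^n$ terms.
\end{corollary}

The substitution $z_i\mapsto xy^i$ takes distinct words to distinct words. It therefore converts any identity into an identity in two variables with the same number of terms. We do not know whether the least number of terms in this unrestricted setting grows faster than exponentially.

One can see that Corollary \ref{exact} does not extend to that setting. If $x$ and $y$ are $2\times2$ matrices and $u=xy-yx$, the Cayley--Hamilton theorem gives $xu+ux=[x^2,y]=\Tr(x)u$, and thus $xux=\det(x)u$. Similarly $yuy=\det(y)u$. It follows that $xy\,u\,yx=yx\,u\,xy$, that is,
\[
xyxy^2x-xy^2xyx-yx^2yxy+yxyx^2y=0.
\]
This identity has four terms rather than six, and it attains the bound of Theorem \ref{onefree} for $n=2$ and $r=3$.

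\end{document}
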